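\documentclass[11pt,twoside]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\usepackage{microtype}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\newcommand{\din}{\partial_{\mathrm{in}}}
\newcommand{\half}{\tfrac12}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\vn}[1]{|\!|\!|#1|\!|\!|}
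\DeclareMathOperator{\Erf}{Erf}

\begin{document}
\title{The boundary conditions of the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all boundary conditions for the KPZ equation on an interval that are local,
obey the maximum principle, commute with shifts of time and height, have no memory, and
yield continuous solutions. Nothing is assumed about their form. We show that each of them
becomes linear under the Hopf--Cole transform, and that at each end of the interval it is
either a Neumann condition or belongs to a three-parameter family of dynamic conditions of
Wentzell type. All of these occur. The rigidity is caused by the white noise: without it,
every nondecreasing function $F$ gives an admissible condition $\d_t h=F(\d_x h)$.

We then prove a non-perturbative result on boundary renormalisation. Cut the noise off near
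the boundary and impose $\d_t h=F_n(\d_x h)-c_n$, where the $F_n$ are nondecreasing
Lipschitz functions subject to no uniform bound. The constants $c_n$ can always be chosen so
that the solutions remain tight as the cutoff is removed, and every limit point satisfies one
of the linear conditions above.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Solutions to singular stochastic PDEs are often too rough for classical boundary conditions to
have a meaning. The basic example is the KPZ equation
\begin{equation}\label{e:KPZ}
\d_t h=\half\d_x^2h+\half(\d_xh)^2+\xi,\qquad x\in(0,1),
\end{equation}
driven by space-time white noise $\xi$, whose solutions have no slope at any point.
Corwin and Shen \cite{CS} defined the Neumann problem for \eqref{e:KPZ} by imposing a Robin
condition on $Z=e^h$, which solves the It\^o equation $\d_tZ=\half\d_x^2Z+Z\xi$.
Gerencs\'er and Hairer \cite{GH1} extended the theory of regularity structures \cite{H0} to
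domains. They proved that mollified versions of \eqref{e:KPZ} with Neumann data converge to
this solution, but with a boundary parameter shifted by an amount that depends on the
mollifier. They also constructed local solutions with the height pinned at the boundary,
and later found divergent boundary corrections for equations in three dimensions \cite{GH2}.
The Neumann problem has been derived from exclusion processes \cite{CS,Par,GPS,Y1} and,
recently, from a class of nonlinear lattice SPDEs \cite{Y2}.

Each of these works starts from a specified dynamic and identifies its limit. This leaves open
the question of which boundary conditions the equation has in the first place, and of why one
constant should be enough to renormalise them. For a classical parabolic equation the list is
infinite-dimensional, even if one asks for the maximum principle and for invariance under
$h\mapsto h+c$. It contains
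\begin{equation}\label{e:nonlinear}
\d_th=F(\din h)
\end{equation}
for every nondecreasing $F$, where $\din$ denotes the inward derivative, see for example
\cite{Barles}. Expansion around the linear equation does not tell us what becomes of
\eqref{e:nonlinear} in the presence of white noise. At a pinned boundary, the slope of the
linearised solution is a distribution in time with covariance of order $|t-s|^{-1/2}$, so
already its Wick square has infinite variance.

In the present article we answer both questions for the KPZ equation, within the class of
conditions that obey the maximum principle.

\subsection{Main results}

We write $\cC=C([0,1])$, with supremum norm $\|\cdot\|$, and
$\cD=C_c^\infty(\R\times(0,1))$. The norm of $L^2(\R\times(0,1))$ is $\|\cdot\|_2$, and
$\cE(f)=\exp(\xi(f)-\half\|f\|_2^2)$. Given $f\in\cD$ and a continuous adapted field $h$ on
$[s,\infty)\times[0,1]$, set $Z=e^h$ and
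\begin{equation}\label{e:weak}
I_t(\varphi)=\scal{Z_s-Z_t,\varphi}+\half\int_s^t\scal{Z_u,\varphi''}\,du
+\int_s^t\!\!\int_0^1\varphi\, Z\,(\xi+f),
\end{equation}
where $\xi$ is integrated in the It\^o sense. We call $h$ an \emph{interior solution with
forcing $f$} if $I(\varphi)=0$ for all $\varphi\in C_c^\infty((0,1))$. An interior solution has
a \emph{flux} through each end $e\in\{0,1\}$, namely
\begin{equation}\label{e:flux}
J_t=2I_t(\varphi),\qquad\text{where $\varphi=1$ near $e$ and $\varphi=0$ near $1-e$.}
\end{equation}
This does not depend on $\varphi$, and formally $J_t=\int_s^t\din Z(u,e)\,du$.

We describe a boundary condition only through its solutions. Say that a function $w$ on
$[s,\infty)\times[0,1]$ has a \emph{peak} at $(t_0,e)$, with $t_0>s$ and $e\in\{0,1\}$, if
$w(t,x)<w(t_0,e)$ for all other points $(t,x)$ close to $(t_0,e)$ with $t\le t_0$.

\begin{definition}\label{def:rule}
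A \emph{boundary rule} consists of a white noise $\xi$ and continuous random fields
$h^{s,g,f}$ on $[s,\infty)\times[0,1]$, called its members and indexed by $s\in\R$, $g\in\cC$,
$f\in\cD$, with the following properties. Let $\cF_{s,t}$ be generated by $\xi$ on $[s,t]$ and
by the variables $h^{s',g,f}(t')$ with $s\le s'\le t'\le t$, and let $\cF_t=\cF_{-\infty,t}$.
\begin{enumerate}[(R1)]
\item The joint law is invariant under time shifts, and $\cF_t$ is independent of
$\cF_{t,\infty}$.
\item $h^{s,g,f}$ is an interior solution with forcing $f$, and $h^{s,g,f}(s)=g$.
\item The difference of any two members almost surely has no peak.
\item For each $f\in\cD$, the law of $(\xi+f,(h^{s,g,f})_{s,g})$ under $\cE(-f)\,\P$ equals the
law of $(\xi,(h^{s,g,0})_{s,g})$ under $\P$.
\end{enumerate}
We abbreviate $h^{s,g}=h^{s,g,0}$.
\end{definition}

Property (R3) is the maximum principle at the boundary. It encodes at once locality,
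preservation of order, and invariance under height shifts, see Lemma~\ref{lem:MP}.
Property (R4) says that $f$ enters only through $\xi+f$. It is automatic if $h^{s,g,f}$ is a
measurable function of $s$, $g$, $\xi+f$ and of further randomness independent of $\xi$.
We do not assume that such a function exists, because we want the class of boundary rules to
be closed under convergence in law.

\begin{theorem}\label{thm:class}
For every boundary rule and each end $e\in\{0,1\}$, one of the following two statements holds
for all members $h=h^{s,g}$. Here $z_t=e^{h(t,e)}$, $J$ is the flux through $e$, and the
constants are deterministic and independent of $(s,g)$.
\begin{itemize}
\item[(N)] There is $A\in\R$ such that $dJ=A\,z\,dt$.
\item[(W)] There are $\kappa,\sigma\ge0$, $\gamma\in\R$, and a standard Brownian motion $B^e$,
common to all members, such that
\[
dz=\kappa\,dJ+\gamma\, z\,dt+\sigma\, z\,dB^e.
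\]
\end{itemize}
The Brownian motions that appear with $\sigma>0$ have $\cF_{s,t}$-measurable increments over
$[s,t]$. They are jointly Brownian, possibly correlated, and jointly independent of $\xi$.

Conversely, for every choice of such data at the two ends the problem has a unique global
solution, and these solutions form a boundary rule.
\end{theorem}

Case (N) is the Neumann condition $\din h=A$ of \cite{CS}. Case (W) formally reads
$\d_th=\kappa\,\din h+\gamma-\sigma^2/2+\sigma\dot B^e$, and for $\kappa=\gamma=\sigma=0$ it
pins the height. We are not aware of earlier work on (W) with $\kappa>0$ for the KPZ equation.

\begin{remark}
Boundary rules are stable under limits (Proposition~\ref{prop:closed}). The theorem therefore
identifies the limit points of a tight approximation scheme, up to at most three constants at
each end and one correlation, without any computation specific to the scheme.
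\end{remark}

\begin{remark}
Continuity of $h$ excludes the condition $Z=0$, which corresponds to $A=\infty$.
Property (R3) excludes conditions that depend on the value of $h$, such as $\din h=h$.
We make no claim about these.
\end{remark}

Our second result shows that, for the conditions \eqref{e:nonlinear}, tightness can always be
achieved with one counterterm at each end. Let $\chi_n\in C_c^\infty((0,1))$ take values in
$[0,1]$ and equal $1$ on $[1/n,1-1/n]$. Consider
\begin{equation}\label{e:approx}
\begin{aligned}
\d_th_n&=\half\d_x^2h_n+\half(\d_xh_n)^2+\chi_n\xi\quad&&\text{on }(s,\infty)\times(0,1),\\
\d_th_n&=F_n^e(\din h_n)-c_n^e&&\text{on }(s,\infty)\times\{e\},\quad e=0,1,\\
h_n&=g&&\text{on }\{s\}\times[0,1].
\end{aligned}
\end{equation}
The first line is understood in the Hopf--Cole sense. Since there is no noise near the ends,
the second line holds classically.

\begin{theorem}\label{thm:renorm}
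Let $F_n^0,F_n^1\colon\R\to\R$ be any nondecreasing Lipschitz functions. Then \eqref{e:approx}
is globally well posed, and there are constants $c_n^0,c_n^1$ such that, for all $s$ and $g$, the
solutions $h_n^{s,g}$ are tight for the topology of locally uniform convergence on
$[s,\infty)\times[0,1]$. Every subsequence has a further subsequence along which
$(\xi,(h_n^{s,g})_{s,g})$ converges in law, in the product topology, to the solution of
\eqref{e:KPZ} with a condition of type (N) or (W) at each end.
\end{theorem}

\begin{remark}
No bound on $F_n^e$ is required to be uniform in $n$. In particular, the nonlinearity need not
be weak at the scale of the cutoff. In this generality one has to pass to subsequences. If
$\sigma=0$ at every end of type (W), then the limit is a function of $\xi$, so the convergence
holds in probability. We give no formula for the limiting constants, and we do not know
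whether $\sigma>0$ can arise from \eqref{e:approx}.
\end{remark}

\begin{remark}
For fixed $n$, the solutions of \eqref{e:approx} satisfy Definition~\ref{def:rule} apart from the
factor $\chi_n$, whatever the functions $F_n^e$. So Theorem~\ref{thm:class} fails as soon as
the noise is absent from some neighbourhood of the boundary.
\end{remark}

\begin{remark}
For \emph{linear} deterministic semigroups the corresponding classification is due to Feller
\cite{Feller} and Wentzell \cite{Wentzell}, whose argument we use once linearity is known.
For first order Hamilton--Jacobi equations, Imbert and Monneau \cite{IM} showed that general
junction conditions reduce to a one-parameter family, and Cardaliaguet \cite{Card}
characterised the resulting semigroups axiomatically. There the reduction comes from the
absence of diffusion, while here it comes from the noise.
\end{remark}

The reason for linearity is the following. Adding a slope $q$ to the initial condition can be
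hidden from the boundary during a time $T$ by shifting the noise, at a Cameron--Martin cost of
order $\sqrt T$. The response of the boundary to an additional slope $p>0$ is nonnegative, so
such a cheap shift alters its mean only by a factor close to one. The mean response is
therefore almost independent of $q$, which makes it almost linear in $p$. The errors can be
summed in time because they are proportional to the response itself, and the total response is
bounded.

Section~\ref{sec:prelim} turns \eqref{e:KPZ} into a classical parabolic equation by a random
change of coordinates and collects the basic properties of boundary rules.
Section~\ref{sec:diff} contains pathwise estimates near the boundary. Linearity is proved in
Section~\ref{sec:linear} and Theorem~\ref{thm:class} in Section~\ref{sec:class}.
Section~\ref{sec:renorm} is devoted to Theorem~\ref{thm:renorm}.

\section{Preliminaries}\label{sec:prelim}

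Statements about the end $x=0$ have mirror images at $x=1$, which we use without comment.
We take for granted the It\^o theory of the stochastic heat equation \cite{Walsh}. We also use
the classical theory of $\d_t-a\,\d_y^2$ with $a$ H\"older continuous and positive: solvability
of the Dirichlet problem for continuous data, the maximum principle, interior and boundary
Schauder estimates, and the Gaussian upper bound for the fundamental solution \cite{Friedman}.

\subsection{A change of coordinates}

The next lemma uses the ratio of two solutions as the space variable. It is a form of
Zvonkin's transformation, which was applied to the KPZ equation in \cite{ZZZ,PV}, and a related
coordinate appears in \cite{DR}. That differences of solutions are more regular than the
solutions themselves is known from \cite{HKPZ}. We include a proof because we need the
statement up to the boundary. With Section~\ref{sec:renorm} in mind, we allow $\xi$ to be
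replaced by $\chi\xi$ for a smooth $\chi\colon[0,1]\to[0,1]$. No constant depends on $\chi$.

\begin{lemma}\label{lem:straight}
For every $s$ there are a stopping time $\tau_s\in(s,s+1]$ and continuous fields $Z^*$, $X$ on
$[s,\tau_s]\times[0,1]$, adapted to the noise after time $s$, such that the following holds.
\begin{enumerate}[(i)]
\item One has $Z^*(s,x)=1$, $X(s,x)=x$, $X(t,0)=0$, $X(t,1)=1$, $\frac12\le Z^*\le2$, and $\d_xX$
is continuous with $|\d_xX-1|\le\frac14$. The function $a$ given by
$a(t,X(t,x))=\half(\d_xX(t,x))^2$ takes values in $[\frac14,1]$ and satisfies a deterministic
H\"older bound.
\item For $T\le1$ and every $k$, one has $\P(\tau_s\le s+T)\lesssim T^k$. Moreover,
\[
\E\sup_{t\le(s+T)\wedge\tau_s}\|\log Z^*(t)\|\lesssim T^{1/5}.
\]
\item If $h$ is an interior solution with forcing $f$, started no later than $s$, then the
function $U$ given by $U(t,X(t,x))=e^{h(t,x)}/Z^*(t,x)$ is a classical solution of
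\[
LU=fU,\qquad L=\d_t-a\,\d_y^2,
\]
on $(s,\tau_s]\times(0,1)$, where $f$ is expressed in the coordinate $y=X(t,x)$.
\end{enumerate}
\end{lemma}

We call $U$ the \emph{straightening} of $h$ from time $s$.

\begin{proof}
Let $s=0$. Extend the noise to $x\in\R$ by even reflection in the integers, and let $Z^*$ and
$Z^1$ solve the stochastic heat equation on $\R$ with initial conditions $1$ and $x$. We switch
the noise off when $Z^*$ first leaves $(\frac12,2)$, or at time $1$ if that comes first, and we
keep both fields equal to their initial conditions for $t<0$. By uniqueness, $Z^*$ is even and
$2$-periodic, $Z^1$ is odd, and $Z^1(t,x+2)=Z^1(t,x)+2Z^*(t,x)$. With $X=Z^1/Z^*$, the function
$X-x$ is thus odd and $2$-periodic, so it vanishes at the integers.

Write $d$ for the parabolic distance. For $\beta=\frac12$ and all $p<\infty$, the usual moment
bounds give, on bounded time intervals,
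\begin{equation}\label{e:Xbeta}
\|X(t,x)-X(t',x')\|_{L^p}\lesssim d^\beta+d,\qquad d=d((t,x),(t',x')).
\end{equation}
Suppose that this holds for some $\beta<1$. Fix $(t,x)$ and $\delta\le1$, and set
$\ell=\delta^{3/4}$, $c=X(t-\ell^2,x)$ and $W=Z^1-cZ^*$. After time $t-\ell^2$ the field $W$
solves the stochastic heat equation, and up to time $t+\delta^2$ its $L^p$ norm at $x'$ is at
most of order $\ell^\beta+|x'-x|^\beta+|x'-x|$. Let $\Delta$ denote either the second difference
in space with step $\delta$ or the first difference in time with step $\delta^2$, taken at
$(t,x)$. The mild formulation from time $t-\ell^2$ and Burkholder's inequality give
\[
\|\Delta W\|_{L^p}\lesssim\ell^\beta\big(\delta^2\ell^{-2}+\delta^{1/2}\big).
\]
Since $X-c=W/Z^*$ and the increments of $1/Z^*$ are of order $\delta^{1/2}$, we obtain
$\|\Delta X\|_{L^p}\lesssim\delta^{3\beta/4+1/2}$. By the characterisation of H\"older spaces
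through second differences, \eqref{e:Xbeta} holds with $\beta=7/8$. A second round shows that
$X$, as a function with values in $L^p$, has parabolic H\"older regularity $37/32$. By
Kolmogorov's criterion, $\d_xX$ exists and its parabolic $C^{1/8}$ norm has all moments.

Let $\tau_0$ be the first time at which the noise is switched off, or $|\d_xX-1|$ reaches
$\frac14$, or the $C^{1/16}$ seminorm of $\d_xX$ reaches $1$. Since $Z^*=\d_xX=1$ at time $0$,
interpolation and Markov's inequality give (i) and (ii).

For (iii), let $U$ be the classical solution of $LU=fU$ that has the required values on the
parabolic boundary. It is adapted. Let $A=\rho_\eps*Z^*$ and $X_\eps=(\rho_\eps*Z^1)/A$, where
$\rho_\eps$ is a mollifier in space, and set $\Phi=A\,U(t,X_\eps)$. Away from the boundary,
It\^o's formula gives
\begin{align*}
d\Phi&=\half\d_x^2\Phi\,dt+A\big(\d_tU-\half(\d_xX_\eps)^2\d_y^2U\big)\,dt
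+\frac{\d_y^2U}{2A}\Big(\int\chi^2K_\eps^2\,dx'\Big)dt\\
&\quad+\int\big(U\rho_\eps(x-x')Z^*(x')+\d_yU\,K_\eps\big)\chi\,\xi(dt,dx'),
\end{align*}
where $K_\eps=\rho_\eps(x-x')Z^*(x')(X(x')-X_\eps(x))$. This kernel is bounded and supported in
$|x-x'|\lesssim\eps$, so the terms containing it vanish in the limit. Moreover
\[
\d_xX_\eps(x)=\frac1{A(x)}\int\rho_\eps'(x-x')Z^*(x')\big(X(x')-X_\eps(x)\big)\,dx'
\longrightarrow\d_xX(x)
\]
uniformly, because $Z^*$ and $\d_xX$ are continuous. Hence $Z^*U(t,X)$ is a weak solution of the
same equation as $e^h$. The difference of the two is continuous and vanishes on the parabolic
boundary. By a cutoff argument it may then be tested against all smooth functions vanishing
at $0$ and $1$. It thus solves the Dirichlet problem in mild form with zero data, so it vanishes.
\end{proof}

By (ii) and the Borel--Cantelli lemma, almost surely every $t$ lies in $(s,\tau_s)$ for dyadic
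numbers $s$ arbitrarily close to $t$. We can therefore use these coordinates near any time.

\subsection{Basic properties of boundary rules}

Until the end of Section~\ref{sec:noise} we fix a boundary rule.

\begin{lemma}\label{lem:MP}
Let $w$ be the difference of two members with forcings $f$ and $f'$. Almost surely, the following
holds for all $t_1\le t_2$ at which $w$ is defined.
\begin{enumerate}[(a)]
\item $\max w(t_2,\cdot)\le\max w(t_1,\cdot)+\int_{t_1}^{t_2}\|f-f'\|\,dt$.
\item If $\delta<1$ and $f=f'$ on $[t_1,t_2]\times[0,\delta]$, then the maximum of $w$ over this
rectangle is attained on its bottom or on its right side.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U,V$ are the straightenings of the two members, then $w=\log(U/V)$ solves
\[
\d_tw=a\big(\d_y^2w+\d_y\log(UV)\,\d_yw\big)+f-f'.
\]
Let $k(t)=\eps t+\int_{t_1}^t\|f-f'\|$ in case (a) and $k(t)=\eps t$ in case (b). The equation
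shows that $w-k$ cannot attain its maximum at an interior point with $t>t_1$. If the maximum
were attained only at ends of $[0,1]$ and after time $t_1$, its earliest occurrence would be a
peak of $w$. It remains to let $\eps\to0$.
\end{proof}

Conversely, (b) implies (R3), and unlike (R3) it is preserved by uniform limits.

By (a), the map $g\mapsto h^{s,g,f}$ has a version that is nondecreasing and $1$-Lipschitz and
commutes with the addition of constants. We may thus insert $\cF_s$-measurable initial
conditions. Again by (a), we have the flow property
\[
h^{s,g,f}(u)=h^{t,g',f}(u),\qquad g'=h^{s,g,f}(t),\qquad s\le t\le u,
\]
and $h^{s,g,f}(t)$ depends on $f$ only through its restriction to $[s,t]$.

Call a random forcing \emph{simple} if it is a finite sum $\sum_kf_k$, where $0=t_0<t_1<\dots$
and $f_k$ is $\cF_{t_k}$-measurable and takes finitely many values in $\cD$, all supported in
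$(t_k,t_{k+1})\times(0,1)$. We define $h^{0,g,f}$ for such $f$ by substitution. Applying (R4)
conditionally on $\cF_{t_k}$ on each interval, and using (R1) and the flow property, we see that
\begin{equation}\label{e:Girsanov}
\text{under $\cE(-f)\,\P$, the family $(h^{0,g,f})_g$ has the same law as $(h^{0,g})_g$ under $\P$.}
\end{equation}

\begin{lemma}\label{lem:tails}
Let $Y_T=\sup_{t\le T}\|h^{0,0}(t)\|$. For all $\lambda,\lambda',\delta>0$,
\begin{equation}\label{e:submult}
\P(Y_T\ge\lambda+\lambda'+\delta)\le\P(Y_T\ge\lambda)\,\P(Y_T\ge\lambda').
\end{equation}
Furthermore, $\P(Y_T\ge3)\lesssim T^2$, and $Y_T$ has exponential moments of all orders.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:MP}, $\|h^{0,0}(u)-h^{t,0}(u)\|\le\|h^{0,0}(t)\|$ for $u\ge t$. Consider the
event on the left of \eqref{e:submult}, and let $t$ be the first point of a time grid at which
$\|h^{0,0}(t)\|\ge\lambda$. If the grid is fine enough, then $\|h^{0,0}\|\le\lambda+\delta$ up to
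time $t$, so $\|h^{t,0}\|$ reaches $\lambda'$ before time $t+T$. Property (R1) and Fatou's lemma
give \eqref{e:submult}.

Choose $t_0>0$ with $\P(Y_{t_0}<\frac12)\ge\frac12$. On this event $\|h^{kT,0}\|<1$ on
$[kT,(k+1)T]$ whenever $(k+1)T\le t_0$. These events are independent, so
$\P(Y_T\ge1)\le CT$. By \eqref{e:submult} we get $\P(Y_T\ge2k-1)\le(CT)^k$. This gives the
second claim, and any given exponential moment for small $T$. General $T$ follows since
$Y_{nT}$ is bounded by a sum of $n$ independent copies of $Y_T$.
\end{proof}

We set $\bar\tau_s=\tau_s\wedge\inf\{t:\|h^{s,0}(t)\|\ge3\}$, so that
\begin{equation}\label{e:taubar}
\P(\bar\tau_0\le T)\lesssim T^2.
\end{equation}
On $[s,\bar\tau_s]$, the straightening of $h^{s,g,f}$ is bounded above and below by positive
constants that depend only on $\|g\|$ and $\int\|f\|\,dt$.

\section{Differences of solutions near the boundary}\label{sec:diff}

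Since $\frac14\le a\le1$, the concave function $\Erf(y/\sqrt{4kt})$ is a subsolution for $L$ when
$k=1$ and a supersolution when $k=\frac14$. These will be our main barriers.

\subsection{A local comparison principle}

The following deterministic lemma bounds the difference of two solutions at the boundary in
terms of a barrier that ignores the boundary condition.

\begin{lemma}\label{lem:comp}
Let $0<\sqrt T\le\eta\le1$ and $Q=[0,T]\times[0,\eta]$. Let $U,V\colon Q\to[1/M,M]$ be continuous,
and suppose that $LU\le fU$ and $LV\ge fV$ classically in $(0,T]\times(0,\eta)$, where $f$ is
continuous for $t>0$ and $\int_0^T\|f\|\,dt\le M$. Suppose that $U/V$ has no peak at $y=0$.
If $\Psi\ge0$ is continuous, $L\Psi\ge0$, and $U-V\le\Psi$ on the bottom and the right side of
$Q$, then
\[
U\le V+C(\Psi+\Psi_*)\quad\text{on }Q,\qquad\Psi_*=\max_{[0,T]\times[0,\sqrt T]}\Psi,
\]
where $C$ depends only on $M$. In particular:
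\begin{enumerate}[(a)]
\item If $U-V\le qy$ on the bottom and the right side, with $q\ge0$, then
$U\le V+Cq(y+\sqrt t)$.
\item If $U\le V$ on the bottom, then $U\le V+C_\eta T^2$ on $[0,T]\times[0,\eta/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=1\vee\max_t(U/V)(t,0)$, $k(t)=\exp\int_0^t\|f\|$, and $E=\Erf(y/(2\sqrt{t+T}))$. Then
\begin{equation}\label{e:barrier}
U-mV\le k\Psi-\frac{m-1}{Mk}\,E .
\end{equation}
Indeed, this holds on the parabolic boundary, the left-hand side is a subsolution for $L-f$,
and the right-hand side is a supersolution. If $m-1>C\Psi_*$ with $C$ large, then $U/V<m$ on the
bottom and the right side of $[0,T]\times[0,\sqrt T]$. As in the proof of Lemma~\ref{lem:MP},
this forces $U/V<m$ on the whole of this rectangle, contradicting the definition of $m$.
Hence $m\le1+C\Psi_*$, and \eqref{e:barrier} gives the claim.

For (a), take $\Psi=qy$ and replace $T$ by $t$. For (b), take
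$\Psi=M\exp((y-\eta)/\sqrt T+t/T)$.
\end{proof}

\subsection{Monotone differences}

The next statement is in the spirit of Sturm's theorem on the number of zeros \cite{Matano}.

\begin{lemma}\label{lem:mono}
Let $w=h^{s,g'}-h^{s,g}$, with $g'-g$ nondecreasing. Then $w(t,\cdot)$ is nondecreasing for
every $t$, and $b(t)=w(t,0)$ is nondecreasing in $t$ and bounded by $\|g'-g\|$.
\end{lemma}

\begin{proof}
Let $D(t)=\max_{x_1\le x_2}(w(t,x_1)-w(t,x_2))$. Suppose that $D$ reaches some positive level for
the first time at $t_0$, with maximisers $x_1<x_2$. Choose $x_*\in(x_1,x_2)$ with
$w(t_0,x_2)<w(t_0,x_*)<w(t_0,x_1)$. For $t<t_0$ close to $t_0$, Lemma~\ref{lem:MP}(b) on
$[t,t_0]\times[0,x_*]$ and on $[t,t_0]\times[x_*,1]$ gives
\[
\max_{[0,x_*]}w(t,\cdot)\ge w(t_0,x_1),\qquad\min_{[x_*,1]}w(t,\cdot)\le w(t_0,x_2).
\]
Thus $D(t)\ge D(t_0)$, a contradiction. It follows that $b(t)=\min w(t,\cdot)$, and
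Lemma~\ref{lem:MP}(a) gives the remaining claims.
\end{proof}

Although we know nothing about the modulus of continuity of a single member at the boundary,
monotone differences turn out to have a slope there. For $w$ as above, set
\[
v^x(t)=\frac{w(t,x)-w(t,0)}x,\qquad O^\eta(t)=\sup_{0<x,x'\le\eta}|v^x(t)-v^{x'}(t)|.
\]

\begin{lemma}\label{lem:slope}
Let $I\subset(s,\infty)$ be a compact interval. Almost surely, there is a random constant $C$
such that, uniformly over $t\in I$,
\begin{align}
\sup_xv^x(t)+\int_s^t\frac{db(u)}{\sqrt{t-u}}&\le C,\label{e:energy}\\
O^\eta(t)&\le C\int_{t-\eta}^t\frac{db(u)}{\sqrt{t-u}}+o(1)\quad\text{as }\eta\to0.\label{e:osc}
\end{align}
In particular, $v(t)=\d_xw(t,0)$ exists for every $t>s$.
\end{lemma}

\begin{proof}
After subdividing $I$, we may assume that $I\subset(s',\tau_{s'})$ for some dyadic $s'\ge s$.
Let $U$ and $V$ be the straightenings of $h^{s,g}$ and $h^{s,g'}$ from time $s'$, and let
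$r=e^b$. Fix $t\in I$ and set $W=V-r(t)U$. Then $LW=0$, $W(t,\cdot)\ge0$, and
$W(u,0)=-U(u,0)(r(t)-r(u))$. For $t_0\le u\le t$ and $k\in\{\frac14,1\}$, define
\[
N_k^{t_0}(u,y)=r(t)-r(u)+\int_{t_0}^u\Erf\Big(\frac y{\sqrt{4k(u-u')}}\Big)\,dr(u').
\]
This function is continuous, is concave in $y$, and solves $\d_uN=k\,\d_y^2N$. It is therefore a
subsolution for $k=1$ and a supersolution for $k=\frac14$.

With $c=\min U$, the subsolution $W+cN_1^{s'}$ is bounded, and it is nonpositive at $y=0$.
It is thus at most $C\Erf(y/\sqrt{u-s'})$. At $u=t$ this reads
\[
W(t,y)+c\int_{s'}^t\Erf\Big(\frac y{2\sqrt{t-u}}\Big)\,dr(u)\le Cy .
\]
Both terms on the left are nonnegative, so \eqref{e:energy} follows, using Fatou's lemma for the
integral.

By \eqref{e:energy} on a slightly larger interval, we have $r(t)-r(t-\eta)\le C\sqrt\eta$ and
$|W|\le C\sqrt\eta$ on $Q=[t-\eta,t]\times[0,\sqrt\eta]$. Let $W_1$ solve $LW_1=0$ in $Q$, with
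the values $U(u,0)(r(t)-r(u))$ at all points $(u,y)$ of the parabolic boundary. Then
$0\le W_1\le CN_{1/4}^{t-\eta}$, so that
\[
0\le\frac{W_1(t,y)}y\le C\int_{t-\eta}^t\frac{dr(u)}{\sqrt{t-u}}.
\]
The solution $W+W_1$ vanishes at $y=0$ and is bounded by $C\sqrt\eta$. By the boundary Schauder
estimate, its second derivative at time $t$ is at most $C/\sqrt\eta$ for $y\le\sqrt\eta/2$.
Hence $(W+W_1)(t,y)/y$ oscillates by at most $C\sqrt\eta$ over $0<y\le2\eta$. Finally, with
$y=X(t,x)$,
\[
v^x(t)=\frac{\d_xX(t,0)}{V(t,0)}\,\frac{W(t,y)}y+o(1)\quad\text{as }x\to0,
\]
uniformly over $t\in I$. This proves \eqref{e:osc}. For fixed $t$ its right-hand side tends to
zero by \eqref{e:energy}.
\end{proof}

\section{Linearity of the flow}\label{sec:linear}

\subsection{The response to a slope}

For $g\in\cC$, $q\in\R$ and $p,T>0$, consider
\[
\Delta(q,p)=h^{0,g+(q+p)x}(T,0)-h^{0,g+qx}(T,0)\in[0,p].
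\]
The following lemma is the only step in the proof of linearity that requires the noise to act
all the way up to the boundary. It uses a coupling by change of measure, a technique that goes
back to \cite{ATW}.

\begin{lemma}\label{lem:onestep}
Let $M,\eps>0$ and $0<p'<p$. There is $C$ such that, for all sufficiently small $T$ and
uniformly over $\|g\|,|q|,|q'|\le M$,
\[
\E\,\Delta(q',p')\le(1+\eps)\,\E\,\Delta(q,p)+CT^2.
\]
\end{lemma}

\begin{proof}
Let $U^r$ be the straightening of $h^{0,g+rx}$ from time $0$, so that $U^r(0,y)=e^{g(y)+ry}$.
We work on $[0,T\wedge\bar\tau_0]$, where all constants are deterministic. By
Lemma~\ref{lem:comp}(a),
\begin{equation}\label{e:close}
0\le U^{q+p}-U^q\le C(y+\sqrt t).
\end{equation}

We first build a forcing that makes the initial condition with slope $q'$ look, near the
boundary, like the one with slope $q$. For $r\in\{0,p\}$, let $D_r$ solve $LD_r=0$, with $D_r=0$
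at $y=0$ and $D_r=U^{q'+r}-U^{q+r}$ at $t=0$ and at $y=1$. At time $0$,
\[
D_p-D_0=e^g(e^{py}-1)(e^{q'y}-e^{qy}).
\]
Since $y$ and $y^2+2t$ are supersolutions, it follows that
\[
|D_r|\le Cy,\qquad|D_p-D_0|\le C(y^2+2t).
\]
On the set $\Gamma=\{\sqrt t\le y\le2\sqrt t\}$, the interior gradient estimate then gives
$|\d_yD_r|\le C$ and $|\d_y(D_p-D_0)|\le C\sqrt t$. Let $\theta\colon\R\to[0,1]$ be smooth, with
$\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$, and set
\[
V_r=U^{q+r}+\theta(y/\sqrt t)\,D_r,\qquad f=\frac{LV_0}{V_0}.
\]
The function $V_r$ is continuous and starts from $U^{q'+r}(0,\cdot)$. It is bounded above and
below, since this is true of $U^{q+r}$ and, by the maximum principle, of $U^{q+r}+D_r$. Outside
$\Gamma$ we have $LV_r=0$, while on $\Gamma$ the bounds above give $|LV_r|\le Ct^{-1/2}$ and
$|L(V_p-V_0)|\le C$. Together with \eqref{e:close} and the identity
$(L-f)V_p=(L-f)(V_p-V_0)$, this yields
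\begin{equation}\label{e:fbound}
|f|\le Ct^{-1/2}\bone_\Gamma,\qquad|(L-f)V_p|\le C\bone_\Gamma.
\end{equation}

We now use the margin $p-p'$ to turn $V_p$ into a supersolution. Let $\psi$ be smooth and
convex, with $\psi(z)=0$ for $z\le\frac12$ and $\psi(z)=z-\frac34$ for $z\ge1$. With $z=y/\sqrt t$,
\[
L\big(\sqrt t\,\psi(z)\big)=t^{-1/2}\big(\half(\psi-z\psi')-a\psi''\big).
\]
This is nonpositive everywhere and equals $-\frac38t^{-1/2}$ on $\Gamma$. Set
$S=V_p-\delta\sqrt t\,\psi(y/\sqrt t)$. For a small fixed $\delta>0$, the function $S$ is bounded
below and
\[
S(0,y)=e^{g+(q'+p)y}-\delta y\ge e^{g+(q'+p')y}.
\]
By \eqref{e:fbound}, we have $(L-f)S\ge0$ once $T$ is small enough. Note also that $V_0=U^q$ and
$S=U^{q+p}$ for $y\le\sqrt t/2$.

Express $f$ in the coordinate $x$ and extend it by zero after $T\wedge\bar\tau_0$. It is adapted,
it is continuous on $(0,T\wedge\bar\tau_0]\times[0,1]$, and it satisfies \eqref{e:fbound}. There
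are thus simple forcings $f_n$ with
\[
\|f_n\|_2^2+\int\|f_n\|\,dt\le C\sqrt T,\qquad
k_n(t):=\exp\int_0^t\|f-f_n\|\,du\longrightarrow1\quad\text{in probability.}
\]
Let $\tilde U^r$ be the straightening of $h^{0,g+rx,f_n}$. On the event $\{\bar\tau_0>T\}$ we apply
Lemma~\ref{lem:comp}(b) with $\eta=1$ twice: to the pair $(\tilde U^{q'+p'},k_nS)$ with potential
$f_n$, and to the pair $(V_0,k_n\tilde U^{q'})$ with potential $f$. Neither ratio has a peak at
$y=0$, since $k_n$ is nondecreasing and $S$ and $V_0$ agree with members near every point $(t,0)$
with $t>0$. We obtain
\[
\tilde U^{q'+p'}\le k_nU^{q+p}+CT^2,\qquad U^q\le k_n\tilde U^{q'}+CT^2\qquad\text{at }(T,0).
\]
Denote by $\tilde\Delta_n\in[0,p']$ the analogue of $\Delta(q',p')$ for the forcing $f_n$. Taking
logarithms and using \eqref{e:taubar}, we conclude that
\[
\limsup_n\E\tilde\Delta_n\le\E\,\Delta(q,p)+CT^2.
\]

Finally, by \eqref{e:Girsanov} with $\cE_n=\cE(-f_n)$,
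\[
\E\,\Delta(q',p')=\E[\cE_n\tilde\Delta_n]\le(1+\eps)\,\E\tilde\Delta_n
+p'\,\E[\cE_n;\,\cE_n>1+\eps].
\]
For every $\lambda>0$, the last expectation is at most
$(1+\eps)^{-\lambda}\exp(C\lambda(1+\lambda)\sqrt T)$. With $\lambda=T^{-1/4}$ this is $O(T^2)$.
\end{proof}

Let $\rho_T(g)=\E\,\Delta(0,1)\ge0$. We have no useful bound on the size of $\rho_T$, and will not
need one.

\begin{proposition}\label{prop:response}
Let $M,\delta,\eta>0$. There is $C$ such that the following holds for all sufficiently small $T$.
Suppose that $\|g\|,\|g'\|,|q|\le M$ and that $w=h^{0,g'}-h^{0,g}$ satisfies
$|w(0,x)-w(0,0)-qx|\le\delta x$ on $[0,\eta]$. Then
\[
\big|\E\,w(T,0)-w(0,0)-q\rho_T(g)\big|\le2\delta\rho_T(g)+CT^2.
\]
\end{proposition}

\begin{proof}
Let $R(q)=\E[h^{0,g+qx}(T,0)-h^{0,g}(T,0)]$, so that $R(1)=\rho_T(g)$. For $q\ne0$, divide the
interval between $0$ and $q$ into $n$ equal pieces and $[0,1]$ into $m$ equal pieces. If
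$|q|/n<1/m$, then Lemma~\ref{lem:onestep} bounds the increment of $R$ over each piece of the first
kind in terms of the smallest increment over a piece of the second kind. Hence
\[
|R(q)|\le(1+\eps)\frac nm\,R(1)+CT^2.
\]
If $|q|/n>1/m$, then in the same way $R(1)\le(1+\eps)\frac mn|R(q)|+CT^2$. Choosing $n/m$ close to
$|q|$ and $\eps$ small, we obtain
\[
|R(q)-q\rho_T(g)|\le\delta\rho_T(g)+CT^2.
\]
Since $R$ is nondecreasing and $\delta$ is arbitrary, this holds uniformly over bounded sets
of $q$.

We may assume that $w(0,0)=0$, so that $g+(q-\delta)x\le g'\le g+(q+\delta)x$ on $[0,\eta]$. By
Lemma~\ref{lem:comp}(b) and \eqref{e:taubar},
\[
R(q-\delta)-CT^2\le\E\,w(T,0)\le R(q+\delta)+CT^2,
\]
and the claim follows.
\end{proof}

\subsection{A maximum principle for linear combinations}

We next convert this statement about means into a pathwise one.

\begin{proposition}\label{prop:sign}
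Let $w_i=h^{s,g_i}-h^{s,g}$, $i=1,\dots,n$, where each $g_i-g$ is monotone. Let $b_i=w_i(\cdot,0)$
and $v_i=\d_xw_i(\cdot,0)$, and let $c_i$ be continuous adapted processes with $\sum_i|c_i|\le K$
for a constant $K$. Then almost surely the signed measure $\nu=\sum_ic_i\,db_i$ is nonpositive on
the set where $v=\sum_ic_iv_i$ is negative.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:mono} and~\ref{lem:slope} apply to $w_i$ or to $-w_i$. Set $\mu=\sum_i|db_i|$,
$v^\eta=\sum_ic_iv_i^\eta$ and $O^\eta=\sum_iO_i^\eta$. The measure $\mu$ has no atoms, and its
total mass is bounded by a constant. Fix a compact interval $I\subset(s,\infty)$, a number
$\delta>0$, and a continuous $\psi\colon\R\to[0,1]$ that vanishes on $[-2K\delta,\infty)$. It
suffices to show that $\int_I\psi(v)\,d\nu\le0$ almost surely.

Fix $\eta$ and $M$. Let $t_k=(k+\vartheta)T$, where $\vartheta$ is uniform on $[0,1]$ and
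independent of everything else, and write $\Delta_k$ for the increment over $[t_k,t_{k+1}]$.
Let $G_k$ be the event that $O^\eta(t_k)\le\delta$ and that the $v_i^\eta$ and the norms of the
$n+1$ members are bounded by $M$ at time $t_k$. Consider
\[
\Sigma_T=\sum_{t_k\in I}\bone_{G_k}\,\psi(v^\eta(t_k))\sum_ic_i(t_k)\,\Delta_kb_i .
\]
By (R1) and the flow property, Proposition~\ref{prop:response} applies conditionally on
$\vartheta$ and $\cF_{t_k}$, with $q=v_i^\eta(t_k)$. On $G_k$, the conditional expectation of the
inner sum is therefore at most
\[
\big(v^\eta(t_k)+2K\delta\big)\,\rho_T(h^{s,g}(t_k))+CT^2.
\]
This is at most $CT^2$ whenever $\psi(v^\eta(t_k))\ne0$. The martingale part of $\Sigma_T$ has
second moment at most $K^2\,\E\sum_k\mu([t_k,t_{k+1}])^2$, with the sum over $t_k\in I$, and this
tends to zero by dominated convergence. Thus $\E\,\Sigma_T^+\to0$. Along a sequence $T\to0$, the
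average of $\Sigma_T^+$ over $\vartheta$ then tends to zero almost surely.

Without the factors $\bone_{G_k}$, the sum would converge to $\int_I\psi(v^\eta)\,d\nu$. On the event
that the bounds by $M$ hold throughout $I$, the omitted terms contribute at most
\[
\frac K\delta\sum_{t_k\in I}O^\eta(t_k)\,\mu([t_k,t_{k+1}]).
\]
We insert \eqref{e:osc} and average over $\vartheta$, using the elementary bound
\[
\frac1T\int_{t-T}^t\frac{\bone_{t'>u}}{\sqrt{t'-u}}\,dt'\le\frac2{\sqrt{t-u}},\qquad u<t.
\]
Letting $T\to0$ and then $M\to\infty$, we obtain, almost surely,
\[
\int_I\psi(v^\eta)\,d\nu\le C\int_I\int_{t-2\eta}^t\frac{\mu(du)}{\sqrt{t-u}}\,\mu(dt)+o(1),
\]
where $C$ is random but independent of $\eta$, and $o(1)$ refers to $\eta\to0$. By
\eqref{e:energy} the inner integral is bounded and tends to zero for each $t$. Since
$v^\eta\to v$ pointwise, dominated convergence completes the proof.
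\end{proof}

\begin{theorem}\label{thm:linear}
If $e^{g_3}=e^{g_1}+e^{g_2}$, then $Z_i=\exp h^{s,g_i}$ almost surely satisfy $Z_3=Z_1+Z_2$.
\end{theorem}

\begin{proof}
By continuity in the initial condition, we may assume that the $g_i$ are Lipschitz. Let
$g(x)=-\Lambda x$, with $\Lambda$ so large that each $g_i-g$ is nondecreasing. Set $Z=\exp h^{s,g}$
and, with $w_i$ as in Proposition~\ref{prop:sign},
\[
D=\frac{Z_3-Z_1-Z_2}Z=e^{w_3}-e^{w_1}-e^{w_2}.
\]
At each end $e$, the function $D(\cdot,e)$ is continuous and of bounded variation.
Proposition~\ref{prop:sign}, with $c_i=\pm e^{w_i(\cdot,e)}$, shows that its differential $\nu_e$ is
nonpositive on $\{t:\din D(t,e)<0\}$.

Let $s'$ be either $s$ or a dyadic number larger than $s$, and suppose that $D(s',\cdot)=0$. We
claim that $D=0$ on $[s',\tau_{s'}]$. By the remark following Lemma~\ref{lem:straight}, this
implies the theorem. Let $m(t)$ be the maximum of $D$ over $[s',t]\times\{0,1\}$. Suppose that
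$D(t,e)=m(t)>0$ for some $t\le\tau_{s'}$. In terms of the straightenings from time $s'$, the function
\[
W=U_3-U_1-U_2-m(t)U
\]
solves $LW=0$. It is nonpositive at both ends up to time $t$, and strictly negative at time $s'$.
Comparison with the subsolution $e^{-\pi^2(u-s')}\sin(\pi y)$ gives $W(t,y)\le-c\sin(\pi y)$ for
some $c>0$. Hence $\din D(t,e)<0$.

The measure $dm$ is carried by the two sets $\{t:D(t,e)=m(t)>0\}$. On each of them it agrees with
$\nu_e$, because the differential of a continuous function of bounded variation vanishes on each
of its level sets. We have just seen that $\nu_e\le0$ there, so $m=0$. The same argument applies
to $-D$. Thus $U_3-U_1-U_2$ vanishes on the parabolic boundary, and hence everywhere.
\end{proof}

\section{Classification of boundary rules}\label{sec:class}

By Theorem~\ref{thm:linear} and the invariance under height shifts, the map
$e^g\mapsto\exp h^{s,g}(t)$ extends to a positive linear operator $P_{s,t}$ on $\cC$. Its norm has
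all moments by Lemma~\ref{lem:tails}. In this section we identify the boundary condition at
$x=0$ and then prove the converse part of Theorem~\ref{thm:class}.

\subsection{The mean semigroup}

By (R1) and dominated convergence, $S_t=\E P_{0,t}$ is a positive, strongly continuous semigroup on
$\cC$. By (R2), every $G$ in the domain of its generator belongs to $C^2([0,1])$, and the generator
maps it to $\half G''$.

If $G\ge0$ vanishes near $0$, then $S_TG(0)=o(T)$. Indeed, Lemma~\ref{lem:comp}(b) for the initial
conditions $1+G$ and $1$ gives $P_{0,T}G(0)\le CT^2$ on $\{\bar\tau_0>T\}$, and the complement
contributes $o(T)$ by \eqref{e:taubar} and H\"older's inequality.

We now follow Wentzell \cite{Wentzell}. Let $\gamma_T=S_T1(0)-1$ and $\kappa_T=(S_Tx)(0)\ge0$. Since
$x^2\le\eta x+(x^2-\eta x)^+$ for every $\eta>0$, Taylor's formula gives, for $G$ in the domain,
\[
\tfrac T2\,G''(0)=\kappa_TG'(0)+\gamma_TG(0)+o(T+\kappa_T).
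\]
Divide by $T+\kappa_T+|\gamma_T|$ and pass to a subsequence. We find $m,\kappa\ge0$ and
$\gamma\in\R$, not all zero, such that
\begin{equation}\label{e:Wentzell}
\tfrac m2\,G''(0)=\kappa\,G'(0)+\gamma\,G(0)
\end{equation}
for all $G$ in the domain. As the domain is dense, $m$ and $\kappa$ cannot both vanish.

For a solution $Z_t=P_{s,t}G$, with boundary value $z$ and flux $J$, define
\begin{equation}\label{e:M}
M_t=m(z_t-z_s)-\kappa J_t-\gamma\int_s^tz_u\,du .
\end{equation}
If $G$ lies in the domain, then integration by parts in \eqref{e:flux} gives
$\E J_t=\int_s^t(S_{u-s}G)'(0)\,du$, so $\E M_t=0$ by \eqref{e:Wentzell}. By density, this holds for
all $G\in\cC$. The flow property and (R1) then show that $M$ is a continuous martingale.

\subsection{The boundary noise}\label{sec:noise}

The flux has zero quadratic variation along uniform partitions. To see this, compute its
increment over a time step $T$ from \eqref{e:flux} with a test function $\varphi(x/\sqrt T)$.
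Since $Z$ is locally uniformly continuous and $\int\varphi''=0$, the first two terms of
\eqref{e:weak} are $o(\sqrt T)$, uniformly over the steps. The stochastic integral has second
moment $O(T^{3/2})$.

If $m=0$, then $M$ is a continuous martingale with zero quadratic variation, so it vanishes.
This is (N) with $A=-\gamma/\kappa$.

Suppose now that $m>0$, and normalise so that $m=1$. Consider two members started at time $s$
whose difference is monotone, with boundary values $z,z'$ and martingales $M,M'$. By
Lemma~\ref{lem:mono}, $r=z'/z$ is continuous and of bounded variation. Along a uniform partition,
\[
\Delta_kz'-r(t_k)\Delta_kz=z(t_{k+1})\Delta_kr,
\]
so that $\sum_k(\Delta_kM'-r(t_k)\Delta_kM)^2\to0$ in probability. Hence $M'-\int r\,dM$ has zero
bracket, that is, $dM'/z'=dM/z$. Any two Lipschitz initial conditions differ from $-\Lambda x$ by
monotone functions if $\Lambda$ is large. Using also continuity in $g$, we find a single local
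martingale $N$ with $dM=z\,dN$ for all members started at time $s$. By the flow property, the
increments of $N$ do not depend on $s$ either. In particular, $N_t-N_s$ is $\cF_{s,t}$-measurable.

Let $N^e$ denote these processes at the ends with $m>0$, and let
$W_t^\varphi=\xi(\bone_{[0,t]}\varphi)$ for $\varphi\in C_c^\infty((0,1))$. By (R1), any finite
collection of the $N^e$ and $W^\varphi$ is a continuous local martingale with stationary
independent increments, hence a Brownian motion. This gives (W), with $N^e=\sigma B^e$.

It remains to show that the covariance $c$ of $N_1-N_0$ and $W_1^\varphi$ vanishes. Take $f\in\cD$
with $f(t,\cdot)=\varphi$ for $t\in[0,1]$. Let $M$ and $M^f$ be given by \eqref{e:M} for $h^{0,0}$ and
$h^{0,0,f}$. By (R4) and (R1),
\[
\E M_T^f=\E\big[M_T\,\cE(f\bone_{[0,T]})\big]=cT+o(T).
\]
On the other hand, $f$ vanishes on a strip along $x=0$. By Lemma~\ref{lem:comp}(b),
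\eqref{e:taubar} and H\"older's inequality, the supremum of $|\exp h^{0,0,f}-\exp h^{0,0}|$ over
$[0,T]\times[0,\eta]$ has expectation $o(T)$ if $\eta$ is small. Computing both fluxes with a test
function supported in $[0,\eta]$, we get $\E M_T^f=\E M_T+o(T)=o(T)$. Hence $c=0$, and the first
part of Theorem~\ref{thm:class} is proved.

\subsection{Existence}

Fix data of type (N) or (W) at each end. For large $p$ and small $T$, let $\vn{\cdot}$ be the
$L^p(\Omega)$ norm of the supremum over $[s,s+T]\times[0,1]$. Prescribe continuous adapted boundary
values $z$ at the ends of type (W), and the Robin condition at the ends of type (N). The linear
equation for $Z$ then has a unique solution, given by the usual mild formulation
\cite{Walsh,CS}, and $\vn Z\lesssim\|Z_s\|+\vn z$. A test function of width $\sqrt T$ in
\eqref{e:flux} shows that
\begin{equation}\label{e:Jbound}
\vn J\lesssim\sqrt T\,\vn Z .
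\end{equation}
For small $T$, the integrated form of (W) is thus a contraction for $z$. This gives existence and
uniqueness, and the solution is global since $T$ does not depend on the initial condition.

To prove positivity and (R3), we approximate. Replace $\xi$ by its projection onto the first $n$
elements of an orthonormal basis of $L^2(0,1)$ that consists of functions in $C_c^\infty((0,1))$.
In (W), replace $dJ$ by $n(Z(t,1/n)-z_t)\,dt$. The integral of this expression is obtained from
\eqref{e:flux} by multiplying $\varphi$ by $nx\wedge1$ in the first and last terms of
\eqref{e:weak}. It therefore satisfies \eqref{e:Jbound} uniformly over large $n$, and it differs
from $J$ by $o(1)\vn Z$. The modified fixed point maps are uniform contractions that converge
pointwise to the original one, so their solutions $Z_n$ converge to $Z$.

The $Z_n$ are positive, and the difference $w$ of the logarithms of two of them solves a
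classical linear parabolic equation. At an end of type (N), one has $\din w=0$. At an end of type
(W), the function $w(\cdot,0)$ is differentiable, and $\d_tw(t,0)\le0$ whenever
$w(t,1/n)\le w(t,0)$. Hopf's lemma in the first case, and subtraction of $\eps t$ in the second,
give Lemma~\ref{lem:MP}(b) for $\delta>1/n$.

In the limit, the linear flow preserves nonnegativity. The solution started from $1$ satisfies
$\vn{Z-1}\lesssim T^{1/5}$, so it drops below $\frac12$ within time $T$ with probability $o(T)$.
Splitting a bounded time interval into steps of length $T\to0$ shows that $Z$ is strictly
positive. Thus $\log Z_n\to\log Z$ locally uniformly in probability, and Lemma~\ref{lem:MP}(b)
passes to the limit, giving (R3). Since $h^{s,g,f}(t)$ is a function of the restriction of
$\xi+f$ and the increments of the $B^e$ on $[s,t]$, properties (R1) and (R4) hold as well. This
completes the proof of Theorem~\ref{thm:class}.

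\section{Renormalisation of nonlinear boundary conditions}\label{sec:renorm}

\subsection{The approximating flows}

We drop the index $n$ in \eqref{e:approx}, and write $h^{s,g,f}$ for the solution with $\xi$
replaced by $\xi+f$. An end with $F=0$ and $c=0$ is called pinned. Let $h^D$ be the solution
started from $0$ with both ends pinned, and let $q^e(t)=\din h^D(t,e)$. Near each end,
$e^{h^D}-1$ solves the heat equation with zero initial and boundary values. Hence $q^e$ is
continuous, and its supremum over a bounded interval is integrable.

\begin{lemma}\label{lem:wp}
Equation \eqref{e:approx} has a unique global solution. The family $(h^{s,g,f})$ satisfies
Definition~\ref{def:rule}, with $\chi(\xi+f)$ in place of $\xi+f$ in \eqref{e:weak}. If the right
end is pinned, then
\begin{equation}\label{e:apriori}
\pm h^{0,0}(t,0)\le\int_0^t\big(F^0(q^0(u))-c^0\big)^\pm du,
\end{equation}
and a change of $c^0$ by $\delta$ changes $h^{0,0}(t)$ by at most $|\delta|t$.
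\end{lemma}

\begin{proof}
Let $s=0$. By Lemma~\ref{lem:straight}, the problem with prescribed boundary values $b$ for $h$ can
be solved pathwise. We look for $\dot b$ in the space of continuous functions on $(0,T]$ with
norm $\sup\sqrt t\,|\dot b(t)|$. Near an end, $Z$ solves the heat equation, so that
\[
\din Z(t,e)=-\sqrt{2/\pi}\int_0^t\frac{\dot z(u)}{\sqrt{t-u}}\,du+R(t),\qquad|R(t)|\le Ct^{-1/2}.
\]
For a fixed initial condition, $R$ depends on the boundary values in a Lipschitz way for the
supremum norms. The map $\dot b\mapsto F(\din Z/z)-c$ is therefore a contraction on a ball if $T$
is small. This gives a unique local solution, which is adapted and can be continued as long as
$\|h\|$ stays bounded.

Let $w$ be the difference of two solutions and $k\in C^1$. If $w-k$ attains its running maximum at
a point $(t,e)$, then $\din w\le0$ and $\d_tw\ge\dot k$ there. Since $F$ is nondecreasing, the
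boundary condition gives $\d_tw\le0$. Thus
\begin{equation}\label{e:nomax}
\text{no such point exists if $\dot k>0$.}
\end{equation}
This yields Lemma~\ref{lem:MP} and hence (R3). The same argument gives the dependence on $c^0$.
Applied to $\pm(h-h^D)$, it gives \eqref{e:apriori} and, for general data, an a priori bound on
$\|h\|$, so the solution is global. Finally, $h^{s,g,f}(\xi)=h^{s,g}(\xi+f)$ almost surely by
uniqueness, which gives (R4), and (R1) is clear.
\end{proof}

Lemmas~\ref{lem:straight}, \ref{lem:MP} and~\ref{lem:comp} and the inequality \eqref{e:submult} hold
for these flows with constants that do not depend on $\chi$, $F^e$ or $c^e$. The same is true of all
constants in the rest of this section, unless stated otherwise. The bound \eqref{e:taubar} is not
uniform and will not be used. We define $Y_T$ and $\bar\tau_s$ as before.

\subsection{Uniform estimates}

\begin{lemma}\label{lem:modulus}
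Let $h$ be an unforced solution with $\|h(s)\|=\theta\le M$, and let $w=h-h^{s,0}$. Then, for
$s<t<t'\le\bar\tau_s$,
\[
|w(t',0)-w(t,0)|\le C_M\,\theta\,\sqrt{\frac{t'-t}{t-s}}.
\]
\end{lemma}

\begin{proof}
Let $U,V$ be the straightenings of the two solutions from time $s$, in either order. Set $r=U/V$,
$m(t,y)=\min_{[0,y]}r(t,\cdot)$ and $D=U-mV$. Then $D(t,0)=0$ and $0\le D\le C\theta$. We claim
that $D\le\Psi$, where $\Psi=C'\theta\Erf(y/\sqrt{t-s})$ and $C'=C/\Erf(1)$.

Otherwise, $D-\Psi-\eps(t-s)$ has a positive maximum for small $\eps$, at a point $(t_0,y_0)$ off
the parabolic boundary. Let $m_0=m(t_0,y_0)$. Since $D(t_0,y_0)>0$, there is $y_1<y_0$ with
$r(t_0,\cdot)>m_0$ on $[y_1,y_0]$. For $t<t_0$ close to $t_0$, the minimum principle on
$[t,t_0]\times[0,y_1]$ gives $m(t,y_1)\le m_0$. Hence $U-m_0V\le D$ at all points near $(t_0,y_0)$
with $t\le t_0$, with equality at $(t_0,y_0)$. The strict subsolution $U-m_0V-\Psi-\eps(t-s)$ then
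has a maximum there relative to these points, which is impossible.

It follows that $|r(t,y)-r(t,0)|\le C\theta y/\sqrt{t-s}$. It remains to apply
Lemma~\ref{lem:comp}(a) on $[t,t']$ to $U$ and $r(t,0)V$.
\end{proof}

\begin{lemma}\label{lem:tight}
Fix $K$. Consider any collection of flows as above, each given together with a number $T\le1$
such that
\begin{equation}\label{e:crit}
\P(Y_S\ge KS^{1/8})\le\half\qquad\text{for all }S\le T.
\end{equation}
Then the processes $t\mapsto T^{-1/8}h^{0,0}(Tt,0)$ are tight in $C(\R_+)$, and for each $N$ the
variables $T^{-1/8}Y_{NT}$ are bounded in every $L^p$. If $T$ is the same for all the flows, then
the fields $h^{0,g}$ are tight for every $g\in\cC$.
\end{lemma}

\begin{proof}
By \eqref{e:submult}, $\P(Y_S\ge k(K+1)S^{1/8})\le2^{-k}$ for $S\le T$. Together with
subadditivity, this gives the moment bound.

Let $S=\vartheta T$ with $\vartheta$ small, and let $s$ range over the multiples of $S$ in $[0,NT]$.
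By a union bound, the following holds with a probability that tends to one as $\vartheta\to0$,
uniformly over the collection: for all such $s$, one has $\bar\tau_s\ge s+3S$ and
$\|h^{s,0}\|\le\vartheta^{1/9}T^{1/8}$ on $[s,s+3S]$. Let $h=h^{0,0}$, and suppose in addition that
$\|h\|\le MT^{1/8}$ on $[0,NT]$. For $t\in[s+S,s+2S]$ and $0\le t'-t\le\vartheta S$,
Lemma~\ref{lem:modulus} then gives
\[
|h(t',0)-h(t,0)|\le\big(2\vartheta^{1/9}+C_M\sqrt\vartheta\big)\,T^{1/8}.
\]
On $[0,3S]$ the function $h$ itself is at most $\vartheta^{1/9}T^{1/8}$. This proves the first claim.

If $T$ is fixed, the same argument applies to $h=h^{0,g}$ for $t\ge S$. For small times, use
Lemma~\ref{lem:comp} with $\Psi=\delta+C_\delta y$, where $\delta>0$ is arbitrary. It shows that
$h^{0,g}(t,0)-g(0)-h^{0,0}(t,0)$ tends to zero as $t\to0$, uniformly over $t\le\bar\tau_0$ and over
the flows. So the boundary values of $h^{0,g}$ are tight at both ends, and $\|h^{0,g}\|$ is locally
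bounded in probability. Finally, $\exp h^{0,g}$ is the sum of the solution of the heat equation with
the same data and a stochastic convolution, and both terms are tight.
\end{proof}

The next lemma relies on a barrier due to Krylov \cite[Ch.~2, Sec.~2, Lem.~1]{Krylov}. In one
space dimension, and after rescaling, it reads as follows. If $\phi\ge0$ is continuous on
$[0,T]\times[-R,R]$ and $N>\|\phi\|_{L^2}$, then there is a smooth function $\Psi$ on this
rectangle with
\begin{equation}\label{e:Krylov}
0\le\Psi\le C\sqrt R\,N,\qquad\d_t\Psi-\lambda\,\d_y^2\Psi\ge\sqrt\lambda\,\phi
\quad\text{for all }\lambda\ge0,
\end{equation}
where $C$ is an absolute constant. In particular, $\Psi$ is nondecreasing in $t$ and concave in
$y$. If $\phi$ is even in $y$, then we may symmetrise $\Psi$, which makes it nonincreasing on
$y\ge0$.

\begin{lemma}\label{lem:noise}
Let the right end be pinned and let $f\in\cD$. On the event that $\tau_0\ge T$ and that both
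$\|h^{0,0}\|$ and $\|h^{0,0,f}\|$ are at most $3$ on $[0,T]$,
\[
\sup_{t\le T}|h^{0,0,f}(t,0)-h^{0,0}(t,0)|\le C\,T^{1/4}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Let $U,V$ be the two straightenings, in either order, and set $\zeta=T^{1/4}\|f\|_2$ and
$m=\max_t(U/V)(t,0)\ge1$. We may assume that $0<\zeta\le1$, so that all multiples of $V$ below are
bounded. We have $|LU|+|LV|\le C|f|$. By the Gaussian bound and the Cauchy--Schwarz inequality, the
solution of $L\Phi=|f|$ with zero data is at most $C\zeta$. Since $U=V$ at $t=0$ and at $y=1$, we
obtain as in \eqref{e:barrier} that $U-mV\le C\zeta-c(m-1)E$. For some fixed $c'\in(0,1)$, it
follows that
\[
U/V\le m_1:=m-c'(m-1)+C\zeta
\]
on the bottom and the right side of $Q=[0,T]\times[0,\sqrt T]$.

Let $\Psi$ be as in \eqref{e:Krylov}, with $R=\sqrt T$ and with $\phi$ a large multiple of the even
extension of $|f|$, so that $\Psi\le C\zeta$. With $M=\max(1/V)$ and $\eps>0$, set
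\[
\mu(t)=m_1+\eps(1+t)+M\Psi(t,0),\qquad\Theta=\mu(t)V+\Psi(t,y)-\Psi(t,0).
\]
We have $\Theta>U$ on the bottom and the right side of $Q$. Suppose that $U$ touches $\Theta$ for a
first time. The value of $\mu$ at that time is bounded in terms of the bounds on $U$ and $V$, once
$\zeta$ is smaller than a constant, which we may also assume. Since
$\dot\mu V>\d_t\Psi(t,0)$, the choice of $\phi$ then ensures that $L(\Theta-U)>0$ at that time, so
the contact is not at an interior point. If it is at $y=0$, then $U/V\le\mu$ up to that time,
because $\Theta\le\mu V$, with equality at the point of contact. This contradicts \eqref{e:nomax}.
Hence $U<\Theta$ on $Q$. Letting $\eps\to0$ gives $m\le m_1+C\zeta$, that is, $m-1\le C\zeta$.
\end{proof}

We combine this with a standard consequence of Gaussian concentration.

\begin{lemma}\label{lem:Gauss}
If $\P(\xi\in A)\ge p$ and $\P(\xi\in A')\ge p$ with $p>0$, then there is $f\in\cD$ with
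$\|f\|_2\le2/p$ and $\P(\xi\in A,\ \xi+f\in A')>0$.
\end{lemma}

\begin{proof}
Let $\cD_0\subset\cD$ be a countable vector space over the rationals that is dense in $L^2$. Let
$\varrho(\xi)$ be the minimum of $2/p$ and $\inf\{\|f\|_2:f\in\cD_0,\ \xi+f\in A'\}$. Then
$|\varrho(\xi+f)-\varrho(\xi)|\le\|f\|_2$ for $f\in\cD_0$, so the variance of $\varrho$ is at most $1$
by the Gaussian Poincar\'e inequality. We have $\varrho=0$ on $A'$. If the claim were false, then
$\varrho=2/p$ almost surely on $A$, and the variance would be at least $4$.
\end{proof}

\subsection{Choice of the counterterm}

Let the right end be pinned, write $F=F^0$ and $c=c^0$, and set
\[
\omega_\pm(T)=\E\Big[1\wedge\sup_{t\le T}\big(\pm h^{0,0}(t,0)\big)\Big],\qquad
\omega=\omega_+\vee\omega_-.
\]
On $\{\tau_0\ge S\}$, the maximum principle for the straightening gives
\begin{equation}\label{e:Ybound}
Y_S\le\sup_{t\le S}\,\max_{e}|h^{0,0}(t,e)|+2\sup_{t\le S}\|\log Z^*(t)\|.
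\end{equation}
By Markov's inequality and Lemma~\ref{lem:straight}(ii), for $T$ below an absolute constant,
\begin{equation}\label{e:implies}
\text{if $\omega(S)\le S^{1/8}$ for all $S\le T$, then \eqref{e:crit} holds with $K=8$.}
\end{equation}

\begin{proposition}\label{prop:tune}
There is an absolute constant $T_0>0$ with the following property. For every $\chi$ and $F$, one
can choose $c$ so that $\omega(T)\le T^{1/8}$ for all $T\le T_0$.
\end{proposition}

\begin{proof}
Suppose that no $c$ works for some $T_0\le1$, $\chi$ and $F$. Let $A_\pm$ be the set of $c$ for which
there is $T_\pm\in(0,T_0]$ with
\[
\omega_\pm(T_\pm)=T_\pm^{1/8},\qquad\omega(S)\le S^{1/8}\quad\text{for all }S\le T_\pm.
\]
By Lemma~\ref{lem:wp}, $\omega_\pm$ is jointly continuous in $(c,T)$, and
\[
\omega_\pm(T)\le T\,\E\sup_{t\le1}\big(F(q^0(t))-c\big)^\pm.
\]
Hence $T_\pm$ stays away from zero, locally uniformly in $c$. The sets $A_\pm$ are therefore
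closed, and they cover $\R$. The same bound shows that $c\notin A_+$ for large positive $c$ and that
$c\notin A_-$ for large negative $c$. As $\R$ is connected, there is some $c\in A_+\cap A_-$.

If the proposition is false, we can do this along a sequence $T_0\to0$. Let $T=T_+\wedge T_-$, and
pass to a subsequence along which $(T_+\vee T_-)/T$ converges to some $N\in[1,\infty]$. By
\eqref{e:implies} and Lemma~\ref{lem:tight}, we may also assume that the boundary values of
\[
u_T(t,x)=T^{-1/8}h^{0,0}(Tt,\sqrt Tx)
\]
converge in law. On these scales $Z-1=h+O(T^{1/4})$, and the stochastic convolution in the mild
formulation is $O(T^{1/5})$, both in probability. Thus $u_T$ converges in law, locally uniformly on
$\R_+^2$, to a solution $u$ of $\d_tu=\half\d_x^2u$ that is continuous, bounded on bounded time
intervals, and zero at $t=0$.

We claim that $u$ is deterministic. Otherwise there are $t$, $p>0$ and $\lambda<\lambda'$ such that
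each of the events
\[
\{u_T(t,0)<\lambda,\ \bar\tau_0>Tt\},\qquad\{u_T(t,0)>\lambda',\ \bar\tau_0>Tt\}
\]
eventually has probability at least $p$. Lemmas~\ref{lem:Gauss} and~\ref{lem:noise} then give
$(\lambda'-\lambda)T^{1/8}\le C(Tt)^{1/4}/p$, which is false for small $T$.

This has two consequences. First, by the moment bound in Lemma~\ref{lem:tight},
\begin{equation}\label{e:omegalimit}
T^{-1/8}\omega_\pm(Tt)\longrightarrow\sup_{t'\le t}\big(\pm u(t',0)\big),
\end{equation}
locally uniformly in $t$. Second, for $t_1,t_2>0$, the rescalings of $h^{-Tt_1,0}$ and $h^{-Tt_2,0}$
converge in probability to time shifts of $u$. By Lemma~\ref{lem:MP}(b), the function
\[
w(t,x)=u(t_1+t,x)-u(t_2+t,x)
\]
therefore attains its maximum over $Q=[-\theta,0]\times[0,1]$ on the bottom or the right side, for
every $\theta\le t_1\wedge t_2$. We will contradict this.

Replacing $u$ by $-u$ if $T=T_-$, we have $\sup_{t\le1}u(t,0)=1$ by \eqref{e:omegalimit}. Let $t_1$ be
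the first time at which $u(\cdot,0)=\half$. By the strong maximum principle, $u(t,x)<u(t_1,0)$ at
all other points with $t\le t_1$.

Suppose that $N<\infty$. By \eqref{e:omegalimit}, $u(\cdot,0)$ also reaches $-\half$, for the first time
at $t_2$, say. Then $u(t,x)>u(t_2,0)$ at all other points with $t\le t_2$. So $w$ has a strict
maximum at $(0,0)$, a contradiction.

Suppose that $N=\infty$. Then $|u(t,0)|\le t^{1/8}$ for all $t$. Let $\theta=t_1\le1$, and choose
$\delta>0$ such that $u(t_1+t,x)\le u(t_1,0)-4\delta$ on the bottom and the right side of $Q$. With $W$
a standard Brownian motion, let
\[
\psi(t,x)=\E|x+W_t|-x.
\]
This solves the heat equation, vanishes at $t=0$, and satisfies $\psi(t,0)=\sqrt{2t/\pi}$ and
$|\psi(t,x)-\psi(t',0)|\le2x+\sqrt{|t-t'|}$. The boundary values of $u-\delta\psi$ tend to $-\infty$.
There is thus $t_2\ge\theta$ such that $u-\delta\psi$ attains its minimum over $[0,t_2]\times\R_+$ at
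$(t_2,0)$. It follows that $u(t_2+t,x)\ge u(t_2,0)-3\delta$ on $Q$. Hence $w\le w(0,0)-\delta$ on the
bottom and the right side of $Q$, which is again a contradiction.
\end{proof}

\subsection{Passage to the limit}

The following statement is not restricted to \eqref{e:approx}. It allows $\chi_n=1$, as well as
mechanisms that act on a shrinking neighbourhood of the boundary.

\begin{proposition}\label{prop:closed}
For each $n$, let $(h_n^{s,g,f})$ satisfy (R1), (R4), and (R2) with $\chi_n(\xi+f)$ in place of
$\xi+f$, where $0\le\chi_n\le1$ and $\chi_n=1$ on $[1/n,1-1/n]$. Suppose that
Lemma~\ref{lem:MP}(a) holds, and that Lemma~\ref{lem:MP}(b) holds at both ends for
$\delta\ge\delta_n$, where $\delta_n\to0$. If $(h_n^{0,g})_n$ is tight for every $g$, then every
subsequence has a further subsequence that converges in law to a boundary rule.
\end{proposition}

\begin{proof}
Each member is tight by (R1), (R4) and the Cauchy--Schwarz inequality. Extend $h_n^{s,g,f}$ by $g$
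before time $s$. By Lemma~\ref{lem:MP}(a) and tightness, it is continuous in probability as a
function of $(s,g,f)$, uniformly in $n$, where $f$ is measured in $\int\|f\|\,dt$. A diagonal
argument over a countable dense set of indices therefore gives a subsequence along which $\xi$ and
any finite collection of members converge jointly in law.

Property (R1) is preserved under convergence in law. So is (R4), since its density is a fixed
function of $\xi$ with finite second moment. The stochastic integrals in \eqref{e:weak} converge
because their integrands are adapted and converge locally uniformly, which gives (R2). Finally,
Lemma~\ref{lem:MP}(b) holds in the limit for all rectangles, which gives (R3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renorm}]
Well-posedness is contained in Lemma~\ref{lem:wp}. For each end $e$, pin the other end and choose
$c_n^e$ by Proposition~\ref{prop:tune}. Let $h^{(e)}$ be the resulting solution started from $0$, and
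let $h$ be the solution of \eqref{e:approx} started from $0$ with both constants in place. By
\eqref{e:implies} and \eqref{e:submult}, for $S$ below an absolute constant, each $\|h^{(e)}\|$ stays
below $27S^{1/8}$ on $[0,S]$ with probability at least $7/8$.

Since $h$ and $h^{(e)}$ satisfy the same condition at $e$, neither $h-h^{(e)}$ nor its negative has a
peak there. Suppose that both of the above bounds hold and that $\tau_0\ge S$. Then
Lemma~\ref{lem:comp}(b) gives $|h(t,e)-h^{(e)}(t,e)|\le CS^2$ for $t\le S$, as long as $\|h\|$ has
not reached $3$. Together with \eqref{e:Ybound}, this shows that $h$ satisfies \eqref{e:crit} with
$K=28$ and an absolute constant $T$.

By Lemma~\ref{lem:tight}, the sequence $(h_n^{0,g})_n$ is tight for every $g$. By
Proposition~\ref{prop:closed}, its limit points are members of boundary rules, and
Theorem~\ref{thm:class} identifies them.
\end{proof}

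\end{document}
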